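\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{{\cal A}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}

\begin{document}
\title{Initial traces for semilinear parabolic equations\\ driven by arbitrary L\'evy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the initial traces of nonnegative solutions of
$$
\partial_tu+Lu=u^p,\qquad x\in\R^N,\ 0<t<T,
$$
where $p>1$ and $-L$ generates a L\'evy process. For $L=(-\Delta)^{\theta/2}$, Hisa and Ishige bounded the mass that a trace can give to a ball. We find the optimal bound for every $L$, up to constants independent of $L$. It is an explicit function of the real part of the symbol. If the sublevel sets of the real part are doubling, we characterize all initial traces up to a constant factor. We also show that, without doubling, no characterization in terms of the real part is possible.
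\end{abstract}

\section{Introduction}
We consider nonnegative solutions of the semilinear parabolic equation
\begin{equation}\label{eq}
\partial_tu+Lu=u^p,\qquad x\in\R^N,\ 0<t<T,
\end{equation}
where $N\ge1$, $p>1$ and $0<T\le\infty$. Here $L$ is a L\'evy operator, that is, the Fourier multiplier with symbol
$$
\psi(\xi)=ib\cdot\xi+\Sigma\xi\cdot\xi+\int\big(1-e^{-iy\cdot\xi}-iy\cdot\xi\,\chi_{\{|y|<1\}}\big)\,J(dy),
$$
where $b\in\R^N$, $\Sigma$ is a nonnegative definite matrix and $J$ is a measure on $\R^N\setminus\{0\}$ with $\int\min\{1,|y|^2\}\,J(dy)<\infty$. We write
$$
a(\xi):={\rm Re}\,\psi(\xi)=\Sigma\xi\cdot\xi+\int(1-\cos y\cdot\xi)\,J(dy).
$$
Our aim is to describe the measures which occur as initial traces of solutions.

We first recall the model case $L=(-\Delta)^{\theta/2}$, $0<\theta\le2$, whose study goes back to Fujita~\cite{F} and Sugitani~\cite{Su}. Put $p_\theta:=1+\theta/N$. Extending a result of Baras and Pierre~\cite{BP} for $\theta=2$, Hisa and Ishige \cite[Theorems 1.1 and 1.2]{HI} proved the following for $T<\infty$.
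\begin{itemize}
\item[(a)] Every nonnegative solution has a unique initial trace $\mu$ and solves the Cauchy problem with datum $\mu$.
\item[(b)] There is $\gamma=\gamma(N,\theta,p)$ such that, for $x\in\R^N$ and $0<\sigma<T^{1/\theta}$,
$$
\mu(B(x,\sigma))\le\gamma\times\left\{\begin{array}{ll}
T^{\frac N\theta-\frac1{p-1}}&\mbox{if }p<p_\theta,\\[2pt]
\big[\log(e+T^{1/\theta}/\sigma)\big]^{-\frac N\theta}&\mbox{if }p=p_\theta,\\[2pt]
\sigma^{N-\frac\theta{p-1}}&\mbox{if }p>p_\theta.
\end{array}\right.
$$
\end{itemize}
They also gave sufficient conditions for solvability, which show that these rates are optimal. For later developments see \cite{H1,IIK,IKO}. Hisa~\cite{H2} recently found the exact coefficient of the optimal point singularity for $p=p_\theta$. For $\theta=2$, necessary and sufficient conditions in terms of capacities are known; see \cite{BP,N}.

The proofs in \cite{HI} use the scaling, the radial monotonicity and the two-sided pointwise bounds of the fundamental solution. A general L\'evy operator has none of these properties. For example, the kernel of $\sum_i(-\partial_i^2)^{\theta/2}$ has tails concentrated along the axes, the kernel of a one-sided operator may vanish on a half line, and the kernel of $\log(1-\Delta)$ is unbounded for small times. There are abstract solvability criteria for positive kernels \cite{BP,GV,KV}, but their translation into geometric conditions in \cite{KV} needs a quasi-metric kernel.

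In this paper we prove (a) and the optimal form of (b) with no assumption on $L$. We then ask whether the whole set of initial traces can be read off from $a$. The answer is yes under a doubling condition, and no in general.

We fix some notation. Let $P_t$ be the probability measure with Fourier transform $e^{-t\psi}$, and put $S(t)f:=P_t*f$ for a nonnegative function or measure $f$. The restriction of $\mu$ to $E$ is denoted by $\mu_E$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$; it is $\infty$ for a measure without a density in $L^r$.

\begin{definition}
{\rm (i)} A nonnegative Borel function $u$ on $\R^N\times(0,T)$ is a solution of \eqref{eq} if
\begin{equation}\label{def}
\infty>u(x,t)=[S(t-\tau)u(\tau)](x)+\int_\tau^t[S(t-s)u(s)^p](x)\,ds
\end{equation}
for almost all $x\in\R^N$ and $0<\tau<t<T$.\\
{\rm (ii)} A Radon measure $\mu$ is the initial trace of $u$ if $u(t)\,dx\to\mu$ vaguely as $t\to+0$ outside a null set of times. The set of all initial traces of solutions is denoted by $\A_T=\A_T(L)$.
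\end{definition}
For $L=(-\Delta)^{\theta/2}$ these are the notions used in \cite{HI}. For $\sigma>0$ set
\begin{align*}
\Nn_\sigma(t)&:=(2\pi)^{-N}\big|\{\xi\in\R^N:\ |\xi|\le1/\sigma,\ a(\xi)\le1/t\}\big|,\\
\Theta(\sigma,T)&:=\Big(\int_0^T\Nn_\sigma(t)^{p-1}\,dt\Big)^{-\frac1{p-1}}.
\end{align*}
Since $a$ is continuous and $a(0)=0$, we have $\Nn_\sigma>0$ and $0\le\Theta<\infty$. Our first theorem extends (a) and (b).

\begin{theorem}\label{T1}
Let $L$ be any L\'evy operator and let $u$ be a solution of \eqref{eq}. Then $u$ has a unique initial trace $\mu$, and
\begin{equation}\label{duh}
u(t)=S(t)\mu+\int_0^tS(t-s)u(s)^p\,ds
\end{equation}
for almost all $t\in(0,T)$. Moreover:
\begin{itemize}
\item[{\rm (1)}] $\displaystyle\int_0^T\|S(t)\mu_E\|_p^p\,dt\le\frac{\mu(E)}{p-1}$ for every bounded Borel set $E$;
\item[{\rm (2)}] $\displaystyle\sup_{x\in\R^N}\mu(B(x,\sigma))\le\gamma_1\Theta(\sigma,T)$ for every $\sigma>0$.
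\end{itemize}
Here $\gamma_1:=(2e)^q(p-1)^{-1/(p-1)}$ and $q:=\max\{2,p/(p-1)\}$.
\end{theorem}
The bound in (2) is optimal for each operator, each radius and each time.
\begin{theorem}\label{T2}
There is $\gamma_2>0$, depending only on $N$ and $p$, with the following property. For all $L$, $\sigma$ and $T$, the uniform measure on $B(0,\sigma)$ of total mass $\gamma_2\Theta(\sigma,T)$ belongs to $\A_T$. Consequently
$$
\gamma_2\Theta(\sigma,T)\le\sup_{\mu\in\A_T}\mu(B(0,\sigma))\le\gamma_1\Theta(\sigma,T).
$$
\end{theorem}

\begin{remark}\rm
(i) If $\psi=|\xi|^\theta$ and $\sigma\le T^{1/\theta}$, then
$$
\Theta(\sigma,T)=\frac{(2\pi)^N}{|B(0,1)|}\Big(\sigma^{\theta-N(p-1)}+\int_{\sigma^\theta}^Tt^{-\frac{N(p-1)}\theta}\,dt\Big)^{-\frac1{p-1}}.
$$
This one formula contains the three cases of (b). The constants $\gamma_1$ and $\gamma_2$ do not depend on $\theta$.\\
(ii) If $\psi=\log(1+|\xi|^2)$, then $\Theta(\sigma,1)\asymp\sigma^N|\log\sigma|^{1/(p-1)}$ as $\sigma\to0$. If $\psi=\sum_i|\xi_i|^{\theta_i}$ with $2\ge\theta_1>\dots>\theta_N>0$, then $\Nn_\sigma(t)\asymp\prod_i\max\{\sigma,t^{1/\theta_i}\}^{-1}$. In this case a logarithm appears at each of the $N$ exponents $p=1+(\theta_1^{-1}+\dots+\theta_k^{-1})^{-1}$.\\
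(iii) For $T<\infty$ the constant in (1) is optimal for every $L$. To see this, take $u=[(p-1)(T-t)]^{-1/(p-1)}$ and let $E$ run through large balls.
\end{remark}

We turn to the characterization of $\A_T$. Assume that
\begin{equation}\label{D}
|\{a\le2\lambda\}|\le D\,|\{a\le\lambda\}|<\infty\qquad\mbox{for all }\lambda>0.
\end{equation}
The relevant geometry is built from $a$ alone:
$$
\rho(y):=\sup_{\xi\ne0}\frac{1-\cos y\cdot\xi}{a(\xi)},\qquad K(x,t):=\{y:\rho(y-x)<t\},\qquad V(t):=|K(0,t)|.
$$
For instance, $\rho(y)=c|y|^\theta$ if $a=|\xi|^\theta$, and $\rho(y)\asymp\max_i|y_i|^{\theta_i}$ if $a=\sum_i|\xi_i|^{\theta_i}$. For a Radon measure $\mu$ put, with $0/0:=0$,
$$
[\mu]_T:=\sup_{x\in\R^N,\ 0<\tau<T}\frac1{\mu(K(x,\tau))}\int_0^\tau\!\!\int_{\R^N}\Big(\frac{\mu(K(x,\tau)\cap K(z,s))}{V(s)}\Big)^p\,dz\,ds.
$$
Note that $[\lambda\mu]_T=\lambda^{p-1}[\mu]_T$.

\begin{theorem}\label{T3}
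Assume \eqref{D}. There are $\gamma_3,\gamma_4>0$, depending only on $D$ and $p$, such that for every Radon measure $\mu$ and every $0<T\le\infty$
$$
[\mu]_T\le\gamma_3\quad\Longrightarrow\quad\mu\in\A_T\quad\Longrightarrow\quad[\mu]_T\le\gamma_4.
$$
\end{theorem}
In particular, all operators with $a(\xi)\asymp|\xi|^\theta$ have the same initial traces as $(-\Delta)^{\theta/2}$, up to a constant factor (Theorem~\ref{T6}). The next theorem shows that this fails as soon as the constant in $a(\xi)\asymp|\xi|^\theta$ is allowed to grow, however slowly.

\begin{theorem}\label{T4}
Let $0<\theta<2$ and $p>p_\theta$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. Then there are L\'evy operators $L_0$, $L_1$ whose symbols have the same real part $a$, with
$$
|\xi|^\theta\le a(\xi)\le(1+\omega(|\xi|))|\xi|^\theta,
$$
and a nonnegative $\mu\in L^1(\R^N)$ such that $\mu\in\A_\infty(L_0)$, while $\lambda\mu\notin\A_T(L_1)$ for all $\lambda>0$ and $T>0$.
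\end{theorem}

\begin{remark}\rm
By Theorem~\ref{T4}, hypothesis \eqref{D} cannot be dropped from Theorem~\ref{T3}, whatever functional of $a$ and $\mu$ replaces $[\mu]_T$. The quantity $[\mu]_T$ is a testing condition of the type of Kerman and Sawyer~\cite{KS}. For $L=-\Delta$, Theorem~\ref{T3} is a variant of the criteria in \cite{BP,N}; what is new is that it needs no symmetry, scaling or kernel estimate. We do not determine exact thresholds: a gap remains between $\gamma_1$ and $\gamma_2$, and between $\gamma_3$ and $\gamma_4$.
\end{remark}

Let us describe the proofs. For Theorem~\ref{T1} we follow the quantity $\int h^pu^{1-p}dx$, where $h\le u$ solves the linear equation. This is an integrated form of a device from \cite{BC,GV}, and we combine it with the ODE argument of Weissler~\cite{W}. The Hausdorff--Young inequality then replaces the lower bounds for the kernel. The main step for Theorem~\ref{T3} is the mean value inequality $P_t\le CP_t*\Phi_t$ of Lemma~\ref{L42}. Here $\Phi_t$ is an explicit kernel with polynomial decay in $\rho$, and the inequality holds even when $P_t$ is not dominated by any translate of $C\Phi_t$. Auxiliary kernels with heavy tails were used for higher order equations in \cite{IKO}. Condition \eqref{D} was used for on-diagonal kernel estimates in \cite{JKLS}. The proof of Lemma~\ref{L41} adapts the standard argument which places a large Fourier spectrum inside a Bohr set; see \cite{TV}.

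Section~2 contains preliminary facts. Theorems~\ref{T1} and~\ref{T2} are proved in Section~3, Theorem~\ref{T3} in Section~4 and Theorem~\ref{T4} in Section~5. In Section~6 we solve the Fujita problem for all L\'evy operators and compare the traces of different operators.

\section{Preliminaries}
For the basic theory of L\'evy processes we refer to \cite{Sa}. The operators $S(t)$ form a semigroup, preserve integrals and are contractions in each $L^r$. By the Jensen inequality, $(S(t)f)^p\le S(t)f^p$. By the Minkowski inequality, $\sqrt a$ is subadditive. In particular, every zero of $a$ is a period of $a$.

If $J(F)=\lambda<\infty$, we can \emph{remove the jumps in $F$}. Namely, $\psi':=\psi-\int_F(1-e^{-iy\cdot\xi})J(dy)$ is the symbol of a L\'evy operator, whose L\'evy measure is $J$ restricted to the complement of $F$. Let $R_t$ be the corresponding probability measures and $a':={\rm Re}\,\psi'$. Then
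\begin{equation}\label{split}
P_t=Q_t*R_t,\qquad Q_t\ge e^{-\lambda t}\delta_0,\qquad a-2\lambda\le a'\le a,
\end{equation}
where $Q_t$ is a compound Poisson semigroup.

Put $\|\mu\|_{\rm ul}:=\sup_x\mu(B(x,1))$. If $\sup_j\|\mu_j\|_{\rm ul}<\infty$, $\mu_j\to\mu$ vaguely and $t_j\to t\ge0$, then
\begin{equation}\label{vague}
S(t_j)\mu_j\to S(t)\mu\quad\mbox{vaguely}.
\end{equation}
Indeed, for $\eta\in C_c(\R^N)$ the functions $y\mapsto\int\eta(x+y)\,\mu_j(dx)$ are uniformly bounded, equicontinuous and pointwise convergent, and $P_{t_j}\to P_t$ weakly.

\begin{lemma}\label{L21}
Let $u$ be a solution of \eqref{eq}. After a change on a null set, \eqref{def} holds for all $0<\tau<t<T$ and almost all $x$. Furthermore, with $0^{1-p}:=\infty$,
\begin{equation}\label{ode}
u(t)^{1-p}+(p-1)(t-\tau)\le[S(t-\tau)u(\tau)]^{1-p}\quad\mbox{a.e. in }\R^N.
\end{equation}
\end{lemma}
{\bf Proof.}
Choose $\tau_k\downarrow0$ such that \eqref{def} holds with $\tau=\tau_k$ for almost all $(x,t)$. Let $u_k(t)$, $t>\tau_k$, be the corresponding right-hand side. By the Tonelli theorem,
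$$
u_k(t)=S(t-s)u_k(s)+\int_s^tS(t-r)u(r)^p\,dr\qquad\mbox{for all }\tau_k<s<t<T.
$$
Since $u_k(s)=u(s)$ for almost all $s$, it follows that $u_k(t)=u_l(t)$ a.e. for \emph{every} $t>\max\{\tau_k,\tau_l\}$. We take this common value as $u(t)$. If $u(t)=\infty$ on a set $E$ of positive measure, then for every $t'>t$ we have $u(t')=\infty$ on $\{S(t'-t)\chi_E>0\}$. This set has positive measure, which is impossible. The first assertion follows.

Fix $\tau<t$ and put
$$
y(x,s):=[S(t-\tau)u(\tau)](x)+\int_\tau^s[S(t-r)u(r)^p](x)\,dr,\qquad\tau\le s\le t.
$$
For each $s$ we have $y(\cdot,s)=S(t-s)u(s)$ a.e., and $y(\cdot,t)=u(t)<\infty$ a.e. Hence, for almost all $x$, the function $y(x,\cdot)$ is absolutely continuous, and $\partial_sy\ge y^p$ by the Jensen inequality. Integrating, we obtain \eqref{ode}. $\Box$
\medskip

From now on solutions are normalized as in Lemma~\ref{L21}. We also allow $\sigma=0$ in the definition of $\Nn_\sigma$, with $1/0:=\infty$.

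\begin{lemma}\label{L22}
For $\sigma\ge0$ put $\Lambda_\sigma(t):=(2\pi)^{-N}\int_{|\xi|\le1/\sigma}e^{-ta(\xi)}d\xi$. Then
$$
\int_0^T\Lambda_\sigma(t)^{p-1}\,dt\le C\int_0^T\Nn_\sigma(t)^{p-1}\,dt,
$$
where $C$ depends only on $p$.
\end{lemma}
{\bf Proof.}
Splitting the integral according to $j-1\le ta(\xi)<j$, we get
$$
\Lambda_\sigma(t)\le\sum_{j\ge1}e^{1-j}\Nn_\sigma(t/j)\le C\sup_{j\ge1}e^{-j/2}\Nn_\sigma(t/j).
$$
Thus $\Lambda_\sigma(t)^{p-1}\le C\sum_je^{-j(p-1)/2}\Nn_\sigma(t/j)^{p-1}$. It remains to note that $\int_0^T\Nn_\sigma(t/j)^{p-1}dt\le j\int_0^T\Nn_\sigma(t)^{p-1}dt$. $\Box$

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}
We begin with two estimates of the linear flow in $L^p$, one from above and one from below.

\begin{lemma}\label{L31}
Let $u$ be a solution of \eqref{eq}, let $0<\tau<T$, and let $f\in L^1(\R^N)$ satisfy $0\le f\le u(\tau)$. Then
$$
(p-1)\int_0^{T-\tau}\|S(t)f\|_p^p\,dt\le\|f\|_1.
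$$
\end{lemma}
{\bf Proof.}
For $\tau\le t<T$ put $h(t):=S(t-\tau)f\le u(t)$. Let $H:=h^pu^{1-p}$, with $H:=0$ where $h=0$. Let $\delta>0$ and $t+\delta<T$. Since $h=H^{1/p}u^{1-1/p}$, the H\"older inequality gives
$$
h(t+\delta)^p\le[S(\delta)H(t)]\,[S(\delta)u(t)]^{p-1}.
$$
We multiply \eqref{ode}, written for the times $t$ and $t+\delta$, by $h(t+\delta)^p$ at the points where this is positive. The result is
$$
H(t+\delta)+(p-1)\delta\,h(t+\delta)^p\le S(\delta)H(t),
$$
and this is trivially true at the other points. Integrate in $x$ and sum over $t=\tau,\tau+\delta,\dots$. Since $H(\tau)\le f$, we obtain
$$
(p-1)\,\delta\sum_{k\ge1,\ k\delta<T-\tau}\|S(k\delta)f\|_p^p\le\|f\|_1.
$$
As $\|S(t)f\|_p$ is nonincreasing, the left-hand side is at least $(p-1)\int_\delta^{T-\tau}\|S(t)f\|_p^p\,dt$. Let $\delta\to0$. $\Box$

\begin{lemma}\label{L32}
Let $\nu$ be a measure of finite mass $m$ concentrated on $B(z,\sigma)$. Then
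$$
\|S(t)\nu\|_p^p\ge m^p\big[(2e)^{-q}\Nn_\sigma(t)\big]^{p-1}\qquad\mbox{for all }t>0.
$$
\end{lemma}
{\bf Proof.}
We may assume that $m=1$, $z=0$ and $g:=S(t)\nu\in L^p$. Put $p':=p/(p-1)$. We have
$$
\|g\|_p^{p'}\ge(2\pi)^{-N}\int|\hat g|^q\,d\xi.
$$
For $p\le2$ this is the Hausdorff--Young inequality. For $p>2$ it follows from the Plancherel theorem and $\|g\|_2^2\le\|g\|_1^{2-p'}\|g\|_p^{p'}$. If $|\xi|\le1/\sigma$ and $ta(\xi)\le1$, then $|\hat g(\xi)|=e^{-ta(\xi)}|\hat\nu(\xi)|\ge e^{-1}\cos1\ge(2e)^{-1}$. Hence $\|g\|_p^{p'}\ge(2e)^{-q}\Nn_\sigma(t)$, and we raise this to the power $p-1$. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.}
Apply Lemmas~\ref{L31} and~\ref{L32} to $f=\min\{u(\tau),k\}\chi_{B(z,\sigma)}$ and let $k\to\infty$. This gives
\begin{equation}\label{slice}
\int_{B(z,\sigma)}u(y,\tau)\,dy\le\gamma_1\Theta(\sigma,T-\tau),\qquad z\in\R^N,\ 0<\tau<T.
\end{equation}
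Thus $\|u(\tau)\|_{\rm ul}$ is finite for all $\tau$ and bounded as $\tau\to0$. Let $\mu$ be the vague limit of $u(\tau_j)$ along some sequence $\tau_j\downarrow0$. We put $\tau=\tau_j$ in \eqref{def} and use \eqref{vague} and monotone convergence. It follows that \eqref{duh} holds for every $t\in(0,T)$, as an identity of measures. In particular $u(t)\ge S(t)\mu$.

If $\mu'$ is the limit along another sequence, this inequality and \eqref{vague} give $\mu'\ge\mu$. By symmetry $\mu'=\mu$. Therefore $u(t)\to\mu$ as $t\to0$, and $\mu$ is the unique initial trace.

Let $E$ be a bounded Borel set. Since $S(\tau)\mu_E\le u(\tau)$, the measure $S(\tau)\mu_E$ has a density $f\le u(\tau)$ with $\|f\|_1=\mu(E)$. By Lemma~\ref{L31},
$$
(p-1)\int_\tau^T\|S(t)\mu_E\|_p^p\,dt\le\mu(E).
$$
Letting $\tau\to0$, we get (1). Assertion (2) follows from (1) and Lemma~\ref{L32}. $\Box$
\medskip

For use in Section~5, we note that \eqref{ode} and $S(t)\mu\le S(t-\tau)u(\tau)$ give, as $\tau\to0$,
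\begin{equation}\label{weis}
(p-1)\,t\,\|S(t)\mu\|_\infty^{p-1}\le1\qquad\mbox{for }\mu\in\A_T\mbox{ and }0<t<T.
\end{equation}
Existence will always be deduced from the following lemma.

\begin{lemma}\label{L33}
Let $\|\mu\|_{\rm ul}<\infty$. Assume that there is a supersolution, that is, a nonnegative Borel function $v$, finite a.e., with
$$
v(t)\ge S(t)\mu+\int_0^tS(t-s)v(s)^p\,ds\qquad\mbox{for almost all }t\in(0,T).
$$
Then $\mu\in\A_T$. In particular, $\mu\in\A_T$ if
\begin{equation}\label{small}
2^p\int_0^T\|S(t)\mu\|_\infty^{p-1}\,dt\le1.
\end{equation}
\end{lemma}
{\bf Proof.}
The measure $S(t)\mu\,dt$ has a density $h\le v$. The functions $u_0:=h$ and $u_{k+1}(t):=h(t)+\int_0^tS(t-s)u_k(s)^pds$ increase to a function $u\le v$ satisfying \eqref{duh}. By the semigroup property, $u$ is a solution of \eqref{eq}. Let $\mu'$ be its trace. Theorem~\ref{T1} gives $S(t)\mu'=S(t)\mu$ for almost all $t$, so $\mu'=\mu$ by \eqref{vague}. Finally, $S(t-s)h(s)^p\le\|h(s)\|_\infty^{p-1}h(t)$. Hence $2h$ is a supersolution if \eqref{small} holds. $\Box$
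\medskip

\noindent{\bf Proof of Theorem~\ref{T2}.}
Let
$$
\phi(x):=c\Big(\int_{|\xi|<1/2}\cos(x\cdot\xi)\,d\xi\Big)^2,
$$
with $c$ chosen so that $\|\phi\|_1=1$. Then $\phi$ has a positive lower bound on $B(0,1)$, $|\hat\phi|\le1$, and $\hat\phi=0$ for $|\xi|>1$. Put $\phi_\sigma(x):=\sigma^{-N}\phi(x/\sigma)$. Fourier inversion gives $\|S(t)\phi_\sigma\|_\infty\le\Lambda_\sigma(t)$.

We may assume that $\Theta(\sigma,T)>0$. The measure $\mu$ in the statement satisfies $\mu\le C\gamma_2\Theta(\sigma,T)\phi_\sigma$, where $C=C(N)$. By Lemma~\ref{L22},
$$
\int_0^T\|S(t)\mu\|_\infty^{p-1}\,dt\le C(N,p)\,\gamma_2^{p-1}.
$$
Thus \eqref{small} holds if $\gamma_2$ is small. $\Box$

\section{Proof of Theorem~\ref{T3}}
In this section \eqref{D} is assumed, and $C$ denotes constants depending only on $D$ and $p$. By \eqref{D} the function $a$ has no nonzero period, so $a(\xi)>0$ for $\xi\ne0$. Put $\Lambda:=\Lambda_0$. Since $\Lambda(t)=(2\pi)^{-N}\int_0^\infty e^{-s}|\{a\le s/t\}|\,ds$ and $se^{-s}\le e^{-s/2}$, we have
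\begin{equation}\label{lam}
\Lambda(t/2)\le D\Lambda(t)<\infty,\qquad(2\pi)^{-N}\int ae^{-ta}\,d\xi\le\frac Dt\Lambda(t).
\end{equation}
Let $G_t$ be the convolution of $P_{t/2}$ with its reflection. It is a probability density with Fourier transform $e^{-ta}$. Set
$$
F_t(y):=\frac{G_t(y)}{\Lambda(t)}=\frac{(2\pi)^{-N}}{\Lambda(t)}\int\cos(y\cdot\xi)\,e^{-ta(\xi)}\,d\xi.
$$
The function $F_t$ is continuous, vanishes at infinity and satisfies $0\le F_t\le F_t(0)=1$.

\begin{lemma}\label{L41}
The function $\sqrt\rho$ is even, subadditive, finite and continuous, and the sets $K(x,t)$ are bounded. For all $t>0$,
\begin{equation}\label{Frho}
1-F_t\le\frac{D\rho}t,\qquad\rho F_t^2\le8D^2t,\qquad C^{-1}\le V(t)\Lambda(t)\le C.
\end{equation}
\end{lemma}
{\bf Proof.}
Since $\sqrt{2\rho(y)}=\sup_\xi|1-e^{iy\cdot\xi}|/\sqrt{a(\xi)}$, the function $\sqrt\rho$ is even and subadditive. The first inequality in \eqref{Frho} follows from $1-\cos y\cdot\xi\le\rho(y)a(\xi)$ and \eqref{lam}.

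For the second one, we use the identity
$$
(1-e^{-iy\cdot\eta})\,G_t(y)=(2\pi)^{-N}\int e^{iy\cdot\xi}\big(e^{-ta(\xi)}-e^{-ta(\xi+\eta)}\big)\,d\xi.
$$
For $r,s\ge0$ we have $|e^{-r^2}-e^{-s^2}|\le2|r-s|(e^{-r^2/2}+e^{-s^2/2})$. Also $|\sqrt{a(\xi+\eta)}-\sqrt{a(\xi)}|\le\sqrt{a(\eta)}$. Therefore
$$
|1-e^{-iy\cdot\eta}|\,G_t(y)\le4\sqrt{ta(\eta)}\,\Lambda(t/2)\le4D\sqrt{ta(\eta)}\,\Lambda(t).
$$
Squaring and taking the supremum over $\eta$, we get $\rho F_t^2\le8D^2t$.

It follows that $\rho\le32D^2t$ on the open neighborhood $\{F_t>1/2\}$ of the origin. Hence $\rho(y)\to0$ as $y\to0$, and by subadditivity $\rho$ is finite and continuous. On $K(0,t)$ we have $F_{2Dt}\ge1/2$. So $K(0,t)$ is bounded and $V(t)\Lambda(2Dt)\le2$. On the other hand,
$$
\frac{\Lambda(t)}D\le\Lambda(2t)=\int G_t^2\,dy\le\frac{\Lambda(t)}{2D}+\Lambda(t)^2\Big|\Big\{F_t>\frac1{2D}\Big\}\Big|,
$$
and the last set is contained in $K(0,32D^4t)$. Thus $V(32D^4t)\Lambda(t)\ge1/(2D)$. By \eqref{lam}, these two bounds give the third assertion in \eqref{Frho}. $\Box$
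\medskip

Put $\alpha:=\log_2D$ and $A:=p(\alpha+1)/(p-1)$, and define
$$
w_t:=1+\frac\rho t,\qquad m_t:=\frac{\chi_{K(0,t)}}{V(t)},\qquad\Phi_t:=\frac{w_t^{-A}}{V(t)},\qquad\Psi_t:=\frac{w_t^{-\alpha-1}}{V(t)}.
$$
By Lemma~\ref{L41} we have $V(\lambda t)\le C\lambda^\alpha V(t)$ for $\lambda\ge1$, $K(0,t)+K(0,t)\subset K(0,4t)$, and
\begin{equation}\label{w}
w_t(y+z)\le2w_t(y)+2w_t(z),\qquad w_t(y+z)\le2w_t(y)w_t(z).
\end{equation}
Summing over the sets $K(0,2^jt)$ and using \eqref{w}, we find
\begin{equation}\label{Phi}
\begin{gathered}
\|\Phi_t\|_1\le\|\Psi_t\|_1\le C,\qquad\Phi_t*\Phi_t\le C\Phi_t,\\
C^{-1}\Phi_t\le\Phi_t*m_t\le C\Phi_t,\qquad\Psi_t\le C\Psi_t*m_t.
\end{gathered}
\end{equation}
(For the second estimate, note that $w_t^A(\Phi_t*\Phi_t)\le C\|w_t^A\Phi_t\|_\infty\|\Phi_t\|_1$.) The next lemma is our substitute for kernel bounds.

\begin{lemma}\label{L42}
$P_t\le C\,P_t*\Phi_t$ for all $t>0$.
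\end{lemma}
{\bf Proof.}
Fix $t>0$. We remove the jumps which are large at time $t$, prove the inequality for the remaining factor, and then restore the jumps.

{\it Step 1.} By \eqref{Frho},
\begin{equation}\label{half}
1-F_s\ge\tfrac12\qquad\mbox{on }\{\rho\ge32D^2s\}.
\end{equation}
By the Tonelli theorem and \eqref{lam}, $\int(1-F_s)\,dJ\le D/s$. Hence $J(\{\rho\ge t\})\le C/t$. We remove the jumps in $\{\rho\ge t\}$ and use the notation of \eqref{split}, so that $a-C/t\le a'\le a$. By Fourier inversion, $R_{t/2}$ has a density $r$ with
\begin{equation}\label{rsup}
\|r\|_\infty\le C\Lambda(t/2)\le C/V(t).
\end{equation}

{\it Step 2.} We claim that there is $y_0\in\R^N$ with
\begin{equation}\label{mom}
\int w_t(y-y_0)^A\,r(y)\,dy\le C.
\end{equation}
Let $Y$, $Y'$ be independent L\'evy processes with laws $R_s$, and put $Z:=Y-Y'$ and $d:=\sqrt{\rho/t}$. The process $Z$ has symbol $2a'$, and all its jumps satisfy $d<1$. For $s\le t$ and $\lambda>0$, \eqref{lam} gives
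$$
\E[1-F_{\lambda t}(Z_s)]=\frac{(2\pi)^{-N}}{\Lambda(\lambda t)}\int(1-e^{-2sa'})e^{-\lambda ta}\,d\xi\le\frac{2D}\lambda.
$$
Take $\lambda=16D$. By \eqref{half} there is $k=k(D)$ with $\Prob(d(Z_s)\ge k)\le1/4$ for all $s\le t$.

Let $\zeta$ be the first time that $d(Z_s)>2k$, so that $2k\le d(Z_\zeta)\le2k+1$. If $\zeta\le t$ and $d(Z_t-Z_\zeta)<k$, then $d(Z_t)>k$. The strong Markov property therefore gives $\frac34\Prob(\zeta\le t)\le\frac14$, which is Ottaviani's inequality. Restarting the process at $\zeta$ and iterating, we obtain
$$
\Prob\Big(\sup_{s\le t}d(Z_s)>j(2k+1)\Big)\le3^{-j},\qquad j=1,2,\dots.
$$
Thus $\E[w_t(Y_{t/2}-Y'_{t/2})^A]\le C$, and \eqref{mom} follows from the Fubini theorem.

{\it Step 3.} The density of $R_t$ is $r*r$. By \eqref{w},
$$
w_t(x-2y_0)^A\le C\big[w_t(x-y-y_0)^A+w_t(y-y_0)^A\big].
$$
Multiply this by $r(x-y)r(y)$ and integrate in $y$. By \eqref{rsup} and \eqref{mom} we get
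$$
(r*r)(x)\le C\Phi_t(x-2y_0),\qquad\int w_t(y-2y_0)^A\,R_t(dy)\le C.
$$
The second estimate, \eqref{w} and the Jensen inequality give
$$
(R_t*\Phi_t)(x)\ge2^{-A}\Phi_t(x-2y_0)\int w_t(y-2y_0)^{-A}\,R_t(dy)\ge C^{-1}\Phi_t(x-2y_0).
$$
Hence $R_t\le CR_t*\Phi_t$. Convolving with $Q_t$ completes the proof. $\Box$

\begin{lemma}\label{L43}
Let $\kappa:=[\mu]_T<\infty$ and $g_t:=\Phi_t*\mu$. Then, for $0<t<T$,
\begin{equation}\label{car}
\|g_t\|_\infty^{p-1}\le\frac{C\kappa}t,\qquad\Phi_t*\int_0^tg_s^p\,ds\le C\kappa\,g_t.
\end{equation}
\end{lemma}
{\bf Proof.}
The definition of $\kappa$ says that
\begin{equation}\label{test}
\int_0^t\|m_s*\mu_{K(y,t)}\|_p^p\,ds\le\kappa\,\mu(K(y,t)),\qquad y\in\R^N.
\end{equation}
For $s\le t$, the function $m_s*\mu_{K(y,t)}$ has integral $\mu(K(y,t))$ and vanishes outside $K(y,4t)$. By the H\"older inequality and \eqref{test}, $t\,[\mu(K(y,t))/V(4t)]^{p-1}\le\kappa$. Thus $\|m_t*\mu\|_\infty^{p-1}\le C\kappa/t$. Since $g_t\le C\Phi_t*m_t*\mu$, the first estimate follows.

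For $t/4\le s\le t$ we have $g_s\le Cg_t$, so $g_s^p\le C\kappa t^{-1}g_t$. By \eqref{Phi}, this part of the integral in \eqref{car} contributes at most $C\kappa g_t$.

Now let $s<t/4$. Fix $x$ and put $f(z):=\Phi_t(x-z)^{1/p}$. By \eqref{w} and $w_t\le w_s$ we have $f(z)\le Cw_s(z-y)^{A/p}f(y)$. Since $A-A/p=\alpha+1$,
$$
fg_s\le C\Psi_s*(f\mu)\le C\Psi_s*m_s*(f\mu).
$$
By the Young inequality,
$$
(\Phi_t*g_s^p)(x)=\|fg_s\|_p^p\le C\|m_s*(f\mu)\|_p^p.
$$
If $z\in K(y,t/4)$, then $K(z,s)\subset K(y,t)$, and $f\le Cf(y)$ on $K(y,t)$. Therefore
\begin{align*}
\|m_s*(f\mu)\|_p^p&=\frac1{V(t/4)}\int_{\R^N}\int_{K(y,t/4)}[m_s*(f\mu)](z)^p\,dz\,dy\\
&\le\frac C{V(t)}\int_{\R^N}f(y)^p\,\|m_s*\mu_{K(y,t)}\|_p^p\,dy.
\end{align*}
Integrating in $s$ and using \eqref{test} and \eqref{Phi}, we conclude that
$$
\int_0^{t/4}(\Phi_t*g_s^p)(x)\,ds\le C\kappa\,(\Phi_t*m_t*\mu)(x)\le C\kappa\,g_t(x).\qquad\Box
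$$

\noindent{\bf Proof of Theorem~\ref{T3}.}
By \eqref{Frho} and \eqref{lam}, $m_s\le CG_{2Ds}$. Since $G_{2Ds}$ is the convolution of $P_s$ with a probability measure,
\begin{equation}\label{mS}
\|m_s*\nu\|_p\le C\|S(s)\nu\|_p
\end{equation}
for every finite measure $\nu\ge0$. If $\mu\in\A_T$, then \eqref{mS} and Theorem~\ref{T1}\,(1) with $E=K(x,\tau)$ give $[\mu]_T\le C$.

Conversely, let $\kappa=[\mu]_T<\infty$, and put $v(t):=P_t*g_t$. By Lemma~\ref{L43}, $v(t)$ is bounded for each $t$. Also $\|\mu\|_{\rm ul}<\infty$, because $g_t$ is bounded and $\Phi_t$ is positive and continuous. Lemma~\ref{L42} gives $S(t)\mu\le C_0v(t)$ with $C_0=C_0(D,p)$. By the Jensen inequality, $v(s)^p\le P_s*g_s^p$. Using Lemmas~\ref{L42} and~\ref{L43}, we obtain
$$
\int_0^tS(t-s)v(s)^p\,ds\le P_t*\int_0^tg_s^p\,ds\le C_0\,P_t*\Phi_t*\int_0^tg_s^p\,ds\le C_1\kappa\,v(t).
$$
Hence $2C_0v$ is a supersolution if $(2C_0)^pC_1\kappa\le C_0$, and then $\mu\in\A_T$ by Lemma~\ref{L33}. $\Box$

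\section{Proof of Theorem~\ref{T4}}
The construction rests on one observation. Consider the indicator function of $\{0,1\}^n\subset{\bf Z}^n$. If the coordinates perform symmetric random walks, its maximum decays on the time scale $1/n$. If they jump in one direction only, the maximum stays of order one up to time $n^{-1/2}$. We embed such lattices in $\R^N$ at rapidly decreasing scales.
\medskip

{\it Step 1: one block.}
Fix vectors $z_1,z_2,\ldots\in\R^N$ which are linearly independent over ${\bf Q}$. Let $W_1,W_2,\dots$ be independent simple symmetric random walks on ${\bf Z}$ with jump rate $1$. Let $Z$ be an independent process with symbol $|\xi|^\theta$. For $n\in{\bf N}$ and $M>0$ put
\begin{gather*}
\Omega:=\bigcup_{\epsilon\in\{0,1\}^n}B\Big(M\sum_{i=1}^n\epsilon_iz_i,1\Big),\\
I(t):=\sup_x\Prob\Big(x-M\sum_{i=1}^nW_i(t)z_i-Z_t\in\Omega\Big).
\end{gather*}
We claim that for every large $n$ there is $M=M(n)$ such that
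\begin{equation}\label{block}
\int_0^\infty I(t)^{p-1}\,dt\le C/n,
\end{equation}
with $C$ independent of $n$.

Let $g(t):=\max_k\Prob(W_1(t)\in\{k-1,k\})$. This function is nonincreasing, and $g(t)\le Ct^{-1/2}$. Since $\{k-1,k\}$ misses one of the points $\pm1$, we also have $g(t)\le1-te^{-t}/2$. Hence $g(t)\le(1+ct)^{-1/2}$ for some $c>0$.

Fix $t$ and $\delta>0$. Choose a finite set $F\subset{\bf Z}^n$ which contains $W(t):=(W_i(t))_{i\le n}$ with probability at least $1-\delta$. For large $M$, the points $M\sum k_iz_i$ with $k\in F+\{0,1\}^n$ are at mutual distance greater than $2$. So, given $x$ and $Z_t$, at most one of them, with index $k$ say, lies in $B(x-Z_t,1)$. If $W(t)\in F$, the event in the definition of $I(t)$ forces $W_i(t)\in\{k_i-1,k_i\}$ for all $i$. Therefore $\limsup_{M\to\infty}I(t)\le g(t)^n$.

Moreover, $I(t)\le\min\{1,C2^nt^{-N/\theta}\}$. The $(p-1)$-th power of this bound is integrable, because $p>p_\theta$. By the Fatou lemma,
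$$
\limsup_{M\to\infty}\int_0^\infty I(t)^{p-1}\,dt\le\int_0^\infty(1+ct)^{-\frac{n(p-1)}2}\,dt,
$$
and \eqref{block} follows.
\medskip

{\it Step 2: the operators.}
Take integers $n_j\ge2^{4pj}$ so large that \eqref{block} holds and $\Prob(|Z_t|<1/4)\ge1/2$ for $t=n_j^{-1/2}$. Let $M_j:=M(n_j)$, and let $\Omega_j$ be the corresponding set. Put $E_j:=M_j^2\sum_{i\le n_j}|z_i|^2$, and define $r_j$ by $E_jr_j^{2-\theta}=2^{-j}$. Choose inductively $1=\ell_0>\ell_1>\ell_2>\cdots>0$ so small that, with $b_j:=(n_j^{3/4}\ell_j^{-\theta})^{1/(p-1)}$,
\begin{gather}
\ell_j^{2-\theta}E_j\le2^{-j-3}\ell_{j-1}^2,\qquad\ell_j^\theta\sum_{1\le k<j}n_k\ell_k^{-\theta}\le\tfrac12,\label{l1}\\
\omega(r_j/\ell_j)\ge2^j(2n_j+E_j),\qquad b_j\ell_j^N|\Omega_j|\le2^{-j}.\label{l2}
\end{gather}
This is possible because $\theta<2$ and $N>\theta/(p-1)$. Define
$$
J_j:=\ell_j^{-\theta}\sum_{i=1}^{n_j}\delta_{\ell_jM_jz_i},\qquad\psi_1(\xi):=|\xi|^\theta+\sum_{j\ge1}\int(1-e^{-iy\cdot\xi}-iy\cdot\xi)\,J_j(dy).
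$$
By \eqref{l1}, $\sum_j\int|y|^2dJ_j=\sum_j\ell_j^{2-\theta}E_j<\infty$. So $\psi_1$ and $\psi_0:=a={\rm Re}\,\psi_1$ are the symbols of L\'evy operators $L_1$ and $L_0$. We denote their semigroups by $S_1$ and $S_0$.

With $r=\ell_j|\xi|>0$ we have
$$
\int(1-\cos y\cdot\xi)\,J_j(dy)\le|\xi|^\theta\min\{2n_jr^{-\theta},E_jr^{2-\theta}\}.
$$
The minimum is at most $2^{-j}$ if $r\le r_j$. If $r>r_j$, it is at most $2n_j+E_j\le2^{-j}\omega(|\xi|)$ by \eqref{l2}. Summing over $j$, we get the stated bounds for $a$. Finally, set
$$
f:=\sum_jb_j\chi_{\ell_j\Omega_j},
$$
which belongs to $L^1$ by \eqref{l2}.
\medskip

{\it Step 3: existence for $L_0$.}
Convolution with a probability measure does not increase the supremum. We may therefore discard all blocks except the $j$-th, and scaling gives $\|S_0(t)\chi_{\ell_j\Omega_j}\|_\infty\le I_j(\ell_j^{-\theta}t)$. Here $I_j$ is the function $I$ for $n=n_j$. Using $\sum_jx_j\le\sup_j2^jx_j$ for $x_j\ge0$ and \eqref{block}, we find
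$$
\int_0^\infty\|S_0(t)f\|_\infty^{p-1}\,dt\le C\sum_j2^{j(p-1)}b_j^{p-1}\frac{\ell_j^\theta}{n_j}=C\sum_j2^{j(p-1)}n_j^{-1/4}<\infty.
$$
By Lemma~\ref{L33}, $\mu:=\varepsilon f\in\A_\infty(L_0)$ for small $\varepsilon>0$.
\medskip

{\it Step 4: nonexistence for $L_1$.}
Let $t_j:=\ell_j^\theta n_j^{-1/2}$. The process with symbol $\psi_1$ is the sum of $Z$ and of independent compensated compound Poisson processes with L\'evy measures $J_k$. Consider the following independent events at time $t_j$.
\begin{itemize}
\item Each of the $n_j$ jumps of block $j$ has occurred at most once. Since $e^{-s}(1+s)\ge1-s^2$, the probability is at least $(1-1/n_j)^{n_j}\ge1/4$.
\item The blocks $k<j$ have made no jump. By \eqref{l1}, the probability is at least $e^{-1/2}>1/2$.
\item The blocks $k>j$ have total displacement less than $\ell_j/2$. Their sum is centered, with second moment at most $\ell_j^2/8$ by \eqref{l1}. So the probability is at least $1/2$.
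\item $|Z_{t_j}|<\ell_j/4$. The probability is at least $1/2$.
\end{itemize}
Let $c_j$ be the deterministic displacement caused by the compensators of the blocks $k\le j$. Let $x$ be within $\ell_j/4$ of $c_j+\ell_jM_j\sum_{i\le n_j}z_i$. On the intersection of the four events, $x$ minus the position of the process lies in $\ell_j\Omega_j$. Hence $\|S_1(t_j)f\|_\infty\ge b_j/32$, and
$$
t_j\|S_1(t_j)f\|_\infty^{p-1}\ge32^{1-p}n_j^{1/4}\to\infty.
$$
Since $t_j\to0$, \eqref{weis} shows that no positive multiple of $f$ belongs to any $\A_T(L_1)$. $\Box$

\section{Application}
We first identify, for an arbitrary L\'evy operator, the subcritical case and the case of global existence. For $\psi=|\xi|^\theta$ the conditions in (i) and (ii) below reduce to $p<p_\theta$ and $p>p_\theta$. Thus (i) extends \cite[Theorem 1.3]{HI}, and (ii) extends \cite{F,Su}. For convolution operators with a prescribed expansion of the symbol at the origin, the Fujita exponent was found in \cite{A}.

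\begin{theorem}\label{T5}
Let $L$ be any L\'evy operator.\\
{\rm (i)} If $\int_0^1\Nn_0(t)^{p-1}dt<\infty$, then $\bigcup_{T>0}\A_T=\{\mu:\|\mu\|_{\rm ul}<\infty\}$. Otherwise no initial trace has an atom.\\
{\rm (ii)} Equation \eqref{eq} has a nontrivial solution with $T=\infty$ if and only if $\int_1^\infty\Nn_1(t)^{p-1}dt<\infty$.
\end{theorem}
{\bf Proof.}
(i) If the integral diverges, then $\Theta(\sigma,T)\to0$ as $\sigma\to0$ by monotone convergence. Theorem~\ref{T1}\,(2) then excludes atoms.

Suppose that the integral converges. Remove the jumps in $\{|y|>1\}$ as in \eqref{split}. For $t\le1$, the measure $R_{t/2}$ has a density $r\le C\Lambda_0(t/2)$. Its moments of order $N+1$ are bounded uniformly in $t\le1$, because the jumps are bounded. As in Step~3 of the proof of Lemma~\ref{L42}, $(r*r)(x)\le C\Lambda_0(t/2)(1+|x|)^{-N-1}$. Hence
$$
\|S(t)\mu\|_\infty\le\|R_t*\mu\|_\infty\le C\Lambda_0(t/2)\|\mu\|_{\rm ul}.
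$$
By Lemma~\ref{L22}, condition \eqref{small} holds for small $T$ whenever $\|\mu\|_{\rm ul}<\infty$. The opposite inclusion follows from Theorem~\ref{T1}\,(2).

(ii) The integral is finite exactly when $\Theta(1,\infty)>0$. In this case Theorem~\ref{T2} provides a nontrivial solution. Otherwise \eqref{slice} gives $u=0$. $\Box$
\medskip

Next we compare two operators $L_1$ and $L_2$, whose symbols have real parts $a_1$ and $a_2$.

\begin{theorem}\label{T6}
{\rm (i)} Assume that $a_1$ satisfies \eqref{D} and that $M^{-1}a_1\le a_2\le Ma_1$. Then there is $c=c(D,M,p)>0$ such that, for all $0<T\le\infty$,
\begin{equation}\label{comp}
c\,\A_T(L_1)\subset\A_T(L_2),\qquad c\,\A_T(L_2)\subset\A_T(L_1).
\end{equation}
{\rm (ii)} Assume the same conditions only for large $\lambda$ and large $|\xi|$, respectively. Then \eqref{comp} holds for each $T<\infty$, with $c$ depending on $L_1$, $L_2$, $p$ and $T$.
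\end{theorem}
{\bf Proof.}
(i) The function $a_2$ is also doubling, so by symmetry it suffices to prove the first inclusion. We mark the objects of Section~4 by the index of the operator. We have $K_1(0,s/M)\subset K_2(0,s)\subset K_1(0,Ms)$, so $m^{(2)}_s\le Cm^{(1)}_{Ms}$. By \eqref{mS},
$$
\|m^{(2)}_s*\nu\|_p\le C\|S_1(Ms)\nu\|_p\le C\|S_1(s)\nu\|_p.
$$
If $\mu\in\A_T(L_1)$, then Theorem~\ref{T1}\,(1) gives $[\mu]^{(2)}_T\le C$. Now apply Theorem~\ref{T3} to $L_2$ and $c\mu$.

(ii) For a L\'evy operator $L$, let $L'$ be obtained by removing the jumps in $\{|y|>1\}$, and let $\lambda$ be their total rate. If $u'$ solves the Cauchy problem for $L'$ with datum $\mu$, then $Q_t*u'(t)$ is a supersolution for $L$ by the Jensen inequality. It is finite a.e. by \eqref{slice}. If $u$ solves the problem for $L$ with datum $\mu$, then $P_t\ge e^{-\lambda t}R_t$ shows that $e^{\lambda(t-T)}u$ is a supersolution for $L'$ with datum $e^{-\lambda T}\mu$. Thus
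$$
e^{-\lambda T}\A_T(L)\subset\A_T(L')\subset\A_T(L),
$$
and it suffices to check the assumptions of (i) for $L_1'$ and $L_2'$.

The sublevel sets of $a_1$ have finite measure and $\sqrt{a_1}$ is subadditive. Hence $a_1(\xi)\to\infty$ as $|\xi|\to\infty$. By \eqref{split}, $a_1'\asymp a_1\asymp a_2\asymp a_2'$ for large $|\xi|$. In particular, $a_i'$ has no nonzero period, and so it vanishes only at the origin. Since the jumps of $L_i'$ are bounded, $a_i'$ is comparable near the origin to a quadratic form, which must then be nondegenerate. Therefore $a_i'(\xi)\asymp|\xi|^2$ on bounded sets. It follows that $a_1'\asymp a_2'$ on $\R^N$ and that $a_1'$ satisfies \eqref{D}. $\Box$
\medskip

In particular, suppose that $a(\xi)\asymp|\xi|^\theta$ for large $|\xi|$. Then the local existence results and the optimal singularities of \cite[Theorems 1.3--1.5 and Corollary 1.2]{HI} carry over to $L$, up to a constant factor in the datum. This covers, for example, all nondegenerate $\theta$-stable operators, symmetric or not, with any drift, and their tempered or truncated versions.

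\begin{thebibliography}{99}
\bibitem{A} M. Alfaro, Fujita blow up phenomena and hair trigger effect: the role of dispersal tails, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 34} (2017), 1309--1327.
\bibitem{BP} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2} (1985), 185--212.
\bibitem{BC} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. Sez. B (8) {\bf 1} (1998), 223--262.
\bibitem{F} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 13} (1966), 109--124.
\bibitem{GV} A. Grigor'yan and I. E. Verbitsky, Pointwise estimates of solutions to nonlinear equations for nonlocal operators, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 20} (2020), 721--750.
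\bibitem{H1} K. Hisa, Necessary conditions for the solvability of fractional semilinear heat equations in the very weak framework, arXiv:2409.18688.
\bibitem{H2} K. Hisa, A sharp threshold for the local-in-time solvability of the fractional semilinear heat equation at the Fujita critical exponent, arXiv:2612.34080.
\bibitem{HI} K. Hisa and K. Ishige, Existence of solutions for a fractional semilinear parabolic equation with singular initial data, Nonlinear Anal. {\bf 175} (2018), 108--132; arXiv:1607.01081.
\bibitem{IIK} N. Ioku, K. Ishige and T. Kawakami, Existence of solutions to a fractional semilinear heat equation in uniformly local weak Zygmund-type spaces, Anal. PDE {\bf 18} (2025), 1477--1510.
\bibitem{IKO} K. Ishige, T. Kawakami and S. Okabe, Existence of solutions for a higher-order semilinear parabolic equation with singular initial data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 37} (2020), 1185--1209.
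\bibitem{JKLS} N. Jacob, V. Knopova, S. Landwehr and R. L. Schilling, A geometric interpretation of the transition density of a symmetric L\'evy process, Sci. China Math. {\bf 55} (2012), 1099--1126.
\bibitem{KV} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. {\bf 351} (1999), 3441--3497.
\bibitem{KS} R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, Ann. Inst. Fourier {\bf 36} (1986), 207--228.
\bibitem{N} Q.-H. Nguyen, Potential estimates and quasilinear parabolic equations with measure data, arXiv:1405.2587.
\bibitem{Sa} K. Sato, {\it L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Su} S. Sugitani, On nonexistence of global solutions for some nonlinear integral equations, Osaka J. Math. {\bf 12} (1975), 45--51.
\bibitem{TV} T. Tao and V. Vu, {\it Additive Combinatorics}, Cambridge University Press, 2006.
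\bibitem{W} F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, Indiana Univ. Math. J. {\bf 29} (1980), 79--102.
\end{thebibliography}
\end{document}
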